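\documentclass[amsmath,amssymb,aps,prd,showkeys]{revtex4}
\begin{document}

\title{Gravitational time delay of a massive particle to all orders in mass and field strength, and the effects of dark energy and flat rotation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The delay between a photon and a particle of mass $m$ and observed energy $\varepsilon$, emitted together and received by the same observer, is derived without expanding in the gravitational field or in $m/\varepsilon$. For an arbitrary spacetime, where only the $m^2/\varepsilon^2$ term was known, we obtain two-sided bounds on the full delay and express the $m^4/\varepsilon^4$ term through the curvature along the light ray. For static spherically symmetric models of dark energy and dark matter, every order is given by an explicit formula that is exact in the metric functions. It follows that i) in Schwarzschild--de Sitter spacetime the cosmological constant cancels exactly at order $m^2/\varepsilon^2$ once the delay is referred to the angular diameter distance of the source, ii) its first surviving contribution for supernova neutrinos lies eleven or more orders of magnitude below an earlier estimate, and iii) the same comparison separates the linear potential of conformal gravity from normal dark matter by an observer-independent sign.
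\end{abstract}

\keywords{Gravitational time delay, massive particle, dark energy, flat rotation curve}
\maketitle

\section{Introduction}

The evidence for dark energy (DE) and dark matter (DM) comes from galactic and larger scales, and any signal that crosses such distances is a possible probe of them. A massive neutral particle is attractive for this purpose. Its lag behind light depends on its energy, so the lag can be measured without a return trip. Zatsepin \cite{Zat} proposed this lag as a measure of the neutrino mass, and Stodolsky \cite{Sto} as a measure of cosmological parameters.

Sarkar, Ghosh and Bhadra \cite{SGB} calculated the travel time of such a particle in the field of a mass $M$ with an added term $\beta_i r^n$, which covers several DE/DM models. They worked to first order in $M$ and $\beta_i$, and obtained arrival time differences to first order in $m^2/\varepsilon^2$ by comparing orbits with the same distance of closest approach. They concluded that the cosmological constant $\Lambda$ may be detectable over Mpc distances, and that conformal gravity may be distinguished from normal DM.

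The subject has since advanced in two directions. Jia and Liu developed series for the travel time at any speed in static spherically symmetric spacetimes, in the weak field \cite{JL,LJ1} and near the critical orbit \cite{LJ2}. Li, Liu and Jia \cite{LLJ} extended the weak field method to asymptotically de Sitter metrics. They solved the lens equation and found that $\Lambda$ decreases the delay between signals of different energy. These results require symmetry and an expansion about a limiting orbit. In the other direction, Fanizza, Gasperini, Marozzi and Veneziano \cite{FGMV} found the delay in an arbitrary spacetime by a self-consistent ansatz, and Fleury \cite{Fle} explained it through geodesic deviation. Their formula holds at order $m^2/\varepsilon^2$ and carries no error bound. For two images formed by light, Teodori, Blum and Bai \cite{TBB} recently showed that $\Lambda$ enters the delay only through the usual distances and redshift, up to the first correction in the small angle expansion.

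In the present work we remove both restrictions. In \S II we derive an exact law for the delay in any spacetime, with bounds and the explicit $m^4/\varepsilon^4$ coefficient. In \S III we give all orders for static spherically symmetric metrics, and treat $\Lambda$ and the conformal gravity potential without a weak field approximation. In \S IV we compare with \cite{SGB} and estimate the effects, and we conclude in \S V. The Appendix treats an observer on a caustic, where the expansion changes form. Our tools are standard: Synge's world function \cite{Syn}, used for the time transfer of light in \cite{LLT}, the Jacobi fields of lensing theory \cite{Per}, and Lagrange's reversion theorem \cite{WW}. We set $G=c=1$ and use the signature $(+---)$.

\section{Time delay of a massive particle in an arbitrary spacetime}

Let the observer have world line $O(\tau)$, proper time $\tau$, four-velocity $u$ and acceleration $a$. A photon emitted at an event $S$ arrives at $\tau=0$. A particle emitted at $S$ arrives at $\tau=\Delta\tau$ with measured energy $\varepsilon$, and we write
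\begin{equation}
x=m^2/\varepsilon^2 .
\end{equation}
The difference in arrival times of two particles is the difference of their values of $\Delta\tau$.

Consider a smooth family of causal geodesics $\Gamma_\tau(\zeta)$, $0\le\zeta\le1$, running from $S$ to $O(\tau)$, with $\Gamma_0$ the light ray and $\Gamma_{\Delta\tau}$ the particle path. If $O(0)$ is not conjugate to $S$ along the ray, the inverse function theorem provides a unique such family for small $\tau$. It continues as long as the geodesics neither develop a conjugate end point nor leave a compact region. If the source has several images, each has its own family.

With $X=\partial_\zeta\Gamma_\tau$, define at the observer's end
\begin{equation}
F=\tfrac12X\cdot X,\qquad P=X\cdot u>0,\qquad Q=\frac{dP}{d\tau}.
\end{equation}
Here $F$ is the world function. The Jacobi field $J=\partial_\tau\Gamma_\tau$ vanishes at $S$ and equals $u$ at $O(\tau)$, so that
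\begin{equation}
\frac{dF}{d\tau}=\int_0^1X\cdot\nabla_\zeta J\,d\zeta=\big[X\cdot J\big]_0^1=P .
\label{FP}
\end{equation}
The particle on $\Gamma_\tau$ has four-velocity $X/\sqrt{2F}$, hence $x=2F/P^2$. Differentiating,
\begin{equation}
\frac{dx}{d\tau}=\frac{2(1-xQ)}{P}.
\label{dx}
\end{equation}
The initial value $D=P(0)$ is the affine length of the light ray, with its tangent normalized to unit energy at the observer.

Let $Q_-$ and $Q_+$ be the least and greatest values of $Q$ on $[0,\Delta\tau]$, and suppose that the detected particle has $xQ_+<1$. By Eq.~(\ref{dx}), $x(\tau)$ increases wherever $x(\tau)Q_+<1$. It therefore cannot return to this range after leaving it, and so it stays in the range and increases on the whole interval. Taking $x$ as the variable, we have $d\ln P/dx=Q/[2(1-xQ)]$, and
\begin{equation}
\Delta\tau=\frac D2\int_0^x\frac{dx'}{1-x'Q(x')}\exp\left[\frac12\int_0^{x'}\frac{Q(x'')\,dx''}{1-x''Q(x'')}\right].
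\label{exact}
\end{equation}
Both $1/(1-xQ)$ and $Q/(1-xQ)$ increase with $Q$. The delay thus lies between the values obtained by putting $Q=Q_-$ and $Q=Q_+$ in Eq.~(\ref{exact}). For a constant $Q=q$ the integrand is $(1-qx')^{-3/2}$. By continuity in $q$,
\begin{equation}
\boxed{\;\Delta\tau=\frac Dq\left[\left(1-q\,\frac{m^2}{\varepsilon^2}\right)^{-1/2}-1\right]\quad\text{for some } q\in[Q_-,Q_+],\;}
\label{main}
\end{equation}
where $q=0$ is understood as a limit. No expansion has been made. For an inertial observer in flat spacetime $Q=1$, and Eq.~(\ref{main}) gives $D(1/v-1)$ with $v=\sqrt{1-x}$. In general, if $|Q-1|\le\delta$ and $x(1+\delta)<1$, differentiation of $\frac D2\int_0^x(1-qx')^{-3/2}dx'$ with respect to $q$ shows that
\begin{equation}
\left|\Delta\tau-D\left(\frac1v-1\right)\right|\le\frac38\,\frac{D\,x^2\,\delta}{[1-x(1+\delta)]^{5/2}} .
\label{err}
\end{equation}

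Lagrange's theorem applied to $\tau=x\,(\tau P^2/2F)$ gives the expansion
\begin{align}
\Delta\tau&=\sum_{j\ge1}\frac{x^j}{j!}\left[\frac{d^{j-1}}{d\tau^{j-1}}\left(\frac{\tau P^2}{2F}\right)^{j}\right]_{\tau=0}\nonumber\\
&=\frac D2x+\frac38DQ_0\,x^2+\frac5{16}\left(DQ_0^2+\frac13D^2Q_1\right)x^3+\dots,
\label{series}
\end{align}
where $Q_0=Q(0)$ and $Q_1=dQ/d\tau|_0$. The series converges for small $x$ if the metric and the world line are analytic, and is asymptotic if they are only smooth. Its first term is the result of \cite{FGMV,Fle}, because $D=\int dt/(1+z_{\rm red})$ along the ray, with $z_{\rm red}$ the redshift and $dt$ the local proper time of the observers who define it.

It remains to express $Q$ through the curvature. On $\Gamma_\tau$ we use the parameter $z=P\zeta$, denote $d/dz$ by a dot, and put $k=X/P$. We transport $u$ parallelly along the geodesic, so that $k\cdot u=1$. The Jacobi equation is $\ddot J=\mathcal TJ$, where the tidal operator $\mathcal T=-\mathrm{Riem}(\,\cdot\,,k)k$ is symmetric with respect to the metric and annihilates $k$. Since $\nabla_\tau X=P\dot J$, we have $Q=P\,a\cdot k+P\,u\cdot\dot J(P)$. Using $\int_0^Pz\ddot J\,dz=P\dot J(P)-u$,
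\begin{equation}
Q=1+P\,a\cdot k+\int_0^Pz\;u\cdot\mathcal TJ\,dz .
\label{Q}
\end{equation}

Take a parallel orthonormal frame containing $u$, and suppose that the Euclidean operator norm of $\mathcal T$ in this frame is at most $\kappa^2/P^2$, with $\kappa<\pi$. Then $J=(z/P)u-\int G_0\mathcal TJ\,dz'$, where $G_0\ge0$ is the Dirichlet Green function of $-d^2/dz^2$. The iteration of this equation is dominated term by term by that of the scalar equation with potential $\kappa^2/P^2$. The latter converges for $\kappa<\pi$, giving $|J|\le\sin(\kappa z/P)/\sin\kappa$. Equation (\ref{Q}) then yields
\begin{equation}
|Q-1-P\,a\cdot k|\le1-\kappa\cot\kappa .
\label{kappa}
\end{equation}
Equations (\ref{main}) and (\ref{kappa}) confine the delay using only bounds on the curvature, the acceleration and the length of the paths.

The coefficient $Q_0$ requires the light ray alone. Let $e_A$ ($A=1,2$) be parallel unit vectors orthogonal to $u$ and $k$. Write $\mathcal T_{00}=u\cdot\mathcal Tu$, $\mathcal T_{0A}=u\cdot\mathcal Te_A$ and $\mathcal T_{AB}=e_A\cdot\mathcal Te_B$. Since $k\cdot J$ is linear in $z$, we have $J=(z/D)u+\xi_Ae_A$ up to a multiple of $k$, which drops out of Eq.~(\ref{Q}). The transverse part obeys
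\begin{equation}
-\ddot\xi_A-\mathcal T_{AB}\xi_B=\frac zD\mathcal T_{0A},\qquad\xi_A(0)=\xi_A(D)=0 .
\end{equation}
Let $\mathcal D_s$ and $\mathcal D_o$ be the $2\times2$ solutions of the homogeneous equation with $\mathcal D_s(0)=0$, $\dot{\mathcal D}_s(0)=1$ and $\mathcal D_o(D)=0$, $\dot{\mathcal D}_o(D)=-1$. Their Wronskian is constant, and equals $\mathcal D_s(D)=\mathcal D_o(0)^T$. The Green function is therefore $\mathcal D_s(z)\mathcal D_s(D)^{-1}\mathcal D_o(z')^T$ for $z\le z'$, and is symmetric under transposition together with $z\leftrightarrow z'$. Substitution in Eq.~(\ref{Q}) gives
\begin{align}
Q_0={}&1+D\,a\cdot k+\frac1D\int_0^Dz^2\,\mathcal T_{00}\,dz\nonumber\\
&+\frac2D\int_0^Ddz'\int_0^{z'}dz\;zz'\,\mathcal T_{0A}(z)\left[\mathcal D_s(z)\mathcal D_s(D)^{-1}\mathcal D_o(z')^T\right]_{AB}\mathcal T_{0B}(z').
\label{Q0}
\end{align}
With Eq.~(\ref{series}), this is the $m^4/\varepsilon^4$ term in an arbitrary spacetime, exact in the field strength. The angular diameter distance of the source is
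\begin{equation}
D_{\rm ang}=|\det\mathcal D_o(0)|^{1/2}=|\det\mathcal D_s(D)|^{1/2}.
\end{equation}
The last term of Eq.~(\ref{Q0}) can thus be amplified near a caustic, where $D_{\rm ang}$ vanishes.

As a check, in de Sitter spacetime $\mathcal T_{00}=-\Lambda/3$ and $\mathcal T_{0A}=0$, so a freely falling observer has $Q_0=1-\Lambda D^2/9$. The same value follows from the exact relation $\cosh(H\sqrt{2F})=\cosh H\tau+HD\sinh H\tau$, with $H^2=\Lambda/3$.

\section{Time delay of a massive particle in presence of DE/DM}

We now take
\begin{equation}
ds^2=\mathcal B(r)\,dt^2-\mathcal A(r)\,dr^2-r^2d\Omega^2 ,
\end{equation}
with $\mathcal A$ and $\mathcal B$ positive and analytic in the region traversed. The source is at radius $R$ and a static observer is at radius $r_o$. The total azimuth $\Phi$ swept between them is the same for the photon and the particle, since both must reach the observer. Let $E$ and $L$ be the conserved energy and angular momentum, and put
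\begin{equation}
b=\frac LE,\qquad\alpha=\frac{m^2}{E^2}=\frac x{\mathcal B_o},\qquad U=1-\alpha\mathcal B-\frac{b^2\mathcal B}{r^2},
\end{equation}
where $\mathcal B_o=\mathcal B(r_o)$. The geodesic equations are $dt/dr=\sqrt{\mathcal A/\mathcal B}\,U^{-1/2}$ and $d\phi/dr=b\sqrt{\mathcal{AB}}\,r^{-2}U^{-1/2}$, with $U^{1/2}$ having the sign of $dr$. Define
\begin{equation}
I(\alpha,b)=\int_{\mathcal C}\sqrt{\mathcal A/\mathcal B}\;U^{1/2}dr .
\end{equation}
For a monotonic orbit, $\mathcal C$ is the segment from $R$ to $r_o$. For an orbit with a simple turning point $r_p<R,r_o$, it runs inward from $R$, circles $r_p$ once in the complex plane, and runs outward to $r_o$. The contour stays fixed under small changes of $(\alpha,b)$, so $I$ is analytic and may be differentiated under the integral sign. The case in which an end point is the turning point follows as a limit.

Denoting partial derivatives by subscripts, the geodesic equations give $\Phi=-I_b$ and the coordinate travel time $T=I+b\Phi-2\alpha I_\alpha$. If $\mathcal W(\alpha,\Phi)$ is the stationary value of $I+b\Phi$ with respect to $b$, then
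\begin{equation}
T=\mathcal W-2\alpha\mathcal W_\alpha,\qquad\Delta\tau=\sqrt{\mathcal B_o}\,[T(\alpha)-T(0)] .
\label{TW}
\end{equation}

Let $b_0(\Phi)$ be the value of $b$ for the photon. We assume $I_{bb}(0,b_0)\neq0$, which excludes a caustic in the orbital plane. Write $I(\alpha,b)=I(0,b)+Y(\alpha,b)$, where
\begin{equation}
Y=\sum_{j\ge1}\alpha^jY_j(b),\qquad Y_j=(-1)^j\binom{1/2}{j}\int_{\mathcal C}\sqrt{\frac{\mathcal A}{\mathcal B}}\;\mathcal B^j\left(1-\frac{b^2\mathcal B}{r^2}\right)^{1/2-j}dr .
\label{Y}
\end{equation}
If $Y$ is replaced by $\nu Y$, the stationary point is $b=b_0(\Psi)$, where $\Psi=\Phi+\nu Y_b(\alpha,b_0(\Psi))$. By stationarity $\partial_\nu\mathcal W=Y(\alpha,b_0(\Psi))$, and Lagrange's theorem expands this as
\begin{equation}
\partial_\nu\mathcal W=Y+\sum_{i\ge1}\frac{\nu^i}{i!}\,\partial_\Phi^{\,i-1}\left[\frac{db_0}{d\Phi}(Y_b)^{i+1}\right].
\end{equation}
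Here and below $Y$ and $Y_b$ are evaluated at $b_0(\Phi)$. Since $Y$ is analytic and $O(\alpha)$, the series converges uniformly on $0\le\nu\le1$ for small $\alpha$. Integrating over $\nu$ and using Eq.~(\ref{TW}), we obtain
\begin{equation}
\boxed{\;\Delta\tau=\sqrt{\mathcal B_o}\,(1-2\alpha\partial_\alpha)\left\{Y+\sum_{i\ge2}\frac1{i!}\,\partial_\Phi^{\,i-2}\left[\frac{db_0}{d\Phi}(Y_b)^i\right]\right\}.\;}
\label{all}
\end{equation}
Each power of $\alpha$ involves finitely many integrals along the photon orbit, and the metric has not been expanded. The first two terms are
\begin{equation}
\frac{\Delta\tau}{\sqrt{\mathcal B_o}}=-\alpha Y_1-3\alpha^2\left[Y_2+\frac12\frac{db_0}{d\Phi}\left(\frac{dY_1}{db}\right)^2\right]+\dots
\end{equation}

The models considered in \cite{SGB} have
\begin{equation}
\mathcal B=1-\frac{2M}r-\beta_1r^n,\qquad\mathcal A=1+\frac{2M}r+\beta_2r^n,
\label{power}
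\end{equation}
in the following four cases.

case 1: braneworld gravity, with $n=1/2$ and $\beta_1=2\beta_2$.

case 2: conformal gravity, with $n=1$ and $\beta_1=\beta_2=-\beta<0$.

case 3: massive gravity, with $n=3/2$ and $\beta_2=-2\beta_1/3$.

case 4: a cosmological constant, with $n=2$ and $\beta_1=\beta_2=\Lambda/3$.

Equation (\ref{all}) applies to all of them. For comparison with \cite{SGB} we also record the part linear in $M$ and $\beta_i$, at arbitrary speed. The function $\mathcal W$ is the Jacobi action $\int(1/\mathcal B-\alpha)^{1/2}(\mathcal A\,dr^2+r^2d\phi^2)^{1/2}$ \cite{Gib}, which is stationary at fixed end points. Its first variation may therefore be taken along the straight chord. Let the chord have length $d$ and distance $h$ from the centre, write $r^2=h^2+l^2$ on it, and put $N_n=\int r^ndl$. With $f=1-\mathcal B$ and $g=\mathcal A-1$,
\begin{equation}
\mathcal W\simeq\sqrt{1-\alpha}\left(d+\frac12\int g\,\frac{l^2}{r^2}dl\right)+\frac1{2\sqrt{1-\alpha}}\int f\,dl ,
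\end{equation}
and Eq.~(\ref{TW}) gives
\begin{equation}
T\simeq\frac1{\sqrt{1-\alpha}}\left[d+\frac{1-2\alpha}{2(1-\alpha)}\left(2MN_{-1}+\beta_1N_n\right)+M\left(N_{-1}-h^2N_{-3}\right)+\frac{\beta_2}2\left(N_n-h^2N_{n-2}\right)\right].
\label{T1}
\end{equation}
At order $x$ this becomes
\begin{equation}
\Delta\tau\simeq\frac x2\left[d\left(1+\frac M{r_o}+\frac{\beta_1r_o^n}2\right)-Mh^2N_{-3}+\frac{\beta_2-\beta_1}2N_n-\frac{\beta_2}2h^2N_{n-2}\right].
\label{first}
\end{equation}
At order $x^2$ it gives $Q_0\simeq1+f(r_o)-d^{-1}\int f\,dl$. This agrees with Eq.~(\ref{Q0}), where to the same order $\mathcal T_{00}=-\frac12d^2f/dl^2$ and $a\cdot k=\frac12\,df/dl|_o$.

Cases 2 and 4 are the linearized forms of the exact metric
\begin{equation}
\mathcal B=\mathcal A^{-1}=C-\frac{2M}r+\beta r-\frac{\Lambda r^2}3,\qquad M,\beta,\Lambda\ge0 .
\label{MK}
\end{equation}
This includes the Mannheim--Kazanas solution \cite{MK}, in which the constant $C$ is very close to 1, and Schwarzschild--de Sitter (SDS) spacetime, in which $C=1$ and $\beta=0$. Consider a non-radial orbit. Put $y=1/r$ and $\mu=m^2/L^2$, and let a prime denote $d/d\phi$. The radial equation $y'^2=E^2/L^2-(y^2+\mu)\mathcal B$ gives
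\begin{equation}
y''+Cy-3My^2+\frac\beta2=\mu\left(M+\frac{\beta r^2}2-\frac{\Lambda r^3}3\right),\qquad y(0)=\frac1R,\quad y(\Phi)=\frac1{r_o}.
\label{orbit}
\end{equation}
With $\Sigma=\int_0^\Phi r^2d\phi$ and $\ell=L/\varepsilon$, we have $d\phi/dz=\ell/r^2$ and
\begin{equation}
2F=\mu\Sigma^2,\qquad P=\frac\Sigma\ell,\qquad\frac1{\ell^2}=\frac1{r_o^2}+\mu+\frac{y_o'^2}{\mathcal B_o},\qquad x=\mu\ell^2 .
\label{FPl}
\end{equation}

For $\mu=0$ the orbit equation does not contain $\Lambda$, as is well known \cite{Isl}. A neighbouring light ray through the observer, tilted out of the orbital plane, is displaced in proportion to $r\sin(\Phi-\phi)$. One within the plane has $\delta y\propto\psi$, where
\begin{equation}
\psi''+(C-6My)\psi=0,\qquad\psi(\Phi)=0,\quad\psi'(\Phi)=-1 .
\end{equation}
Its displacement normal to the ray is $\sqrt{\mathcal A}\,\delta r\,(b\sqrt{\mathcal B}/r)=-br\,\delta y$. By reflection symmetry the two directions decouple. Normalizing to unit slope at the observer, the diagonal entries of $\mathcal D_o$ are
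\begin{equation}
\xi_\perp=\frac{r\,r_o}\ell\sin(\Phi-\phi),\qquad\xi_\parallel=\frac{r\,r_o}\ell\,\psi .
\label{xi}
\end{equation}
The factor $\ell$ cancels from the ratio $\mathcal K=D/D_{\rm ang}$, and away from caustics
\begin{equation}
\boxed{\;\Delta\tau=\mathcal K\,D_{\rm ang}\frac{m^2}{2\varepsilon^2}+O\!\left(\frac{m^4}{\varepsilon^4}\right),\qquad\mathcal K=\frac{\int_0^\Phi r^2d\phi}{R\,r_o\sqrt{|\psi(0)\sin\Phi|}} .\;}
\label{K}
\end{equation}
At given $M,\beta,C,R,r_o$ and $\Phi$, the factor $\mathcal K$ is exactly independent of $\Lambda$, however strong the field. It is also independent of the motion of source and observer, since a change of $u$ rescales $D$ and $D_{\rm ang}$ equally.

The higher orders are controlled by $Q$, which can be found at finite $\mu$. Set $\eta=(r/\ell^2)\,\partial y/\partial\mu$ at fixed end points. For any function $w(\phi)$ one has $d^2(rw)/dz^2=\ell^2(y^3w''-y^2wy'')$. Differentiating Eq.~(\ref{orbit}) with respect to $\mu$ and using this identity,
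\begin{align}
\ddot\eta-V\eta&=\frac M{r^3}+\frac\beta{2r}-\frac\Lambda3,\qquad\eta(0)=\eta(P)=0,\label{eta}\\
V&=\ell^2\left(\frac{3M}{r^5}+\frac\beta{2r^3}\right)-x\left(\frac M{r^3}+\frac{3\beta}{2r}-\frac{4\Lambda}3\right).\nonumber
\end{align}
Let $\bar\eta$ be the mean of $\eta$ over $0\le z\le P$. Then $\partial_\mu\ln\Sigma=-2\ell^2\bar\eta$ and $\partial_\mu\ell^{-2}=1-2r_o\dot r_o\dot\eta_o/\mathcal B_o$. Equation (\ref{FP}) implies $Q=d(P^2)/d(2F)$, so Eq.~(\ref{FPl}) gives
\begin{equation}
Q=\frac{1-4\bar\eta-2r_o\dot r_o\dot\eta_o/\mathcal B_o}{1-4x\bar\eta}.
\label{QMK}
\end{equation}

If $3xr^2\le\ell^2$ along the orbit, then $V\ge0$ and Eq.~(\ref{eta}) has a unique solution. Let $\sigma$ be the maximum modulus of its right hand side. The maximum principle gives $|\eta|\le\sigma z(P-z)/2$, whence $|\bar\eta|\le\sigma P^2/12$ and $|\dot\eta_o|\le\sigma P/2$. Since $\dot r_o^2\le\mathcal B_o$, for $x\sigma P^2<3$ we find
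\begin{equation}
|Q-1|\le\frac{\sigma P\left(r_o/\sqrt{\mathcal B_o}+P/3\right)}{1-x\sigma P^2/3}.
\label{QB}
\end{equation}
Unlike Eq.~(\ref{kappa}), this bound places no restriction on the strength of the lensing. Together with Eq.~(\ref{err}) it bounds all the orders beyond $D(1/v-1)$ at once.

Equations (\ref{eta}) and (\ref{QMK}) at $x=0$ show where $\Lambda$ first survives. For $M=\beta=0$ and $C=1$ we have $\eta=\Lambda z(D-z)/6$, and so $Q_0=1-\Lambda D^2/9+\Lambda Dr_o\dot r_o/3\mathcal B_o$. The last term is $D\,a\cdot k$ for the static observer, in agreement with Eq.~(\ref{Q0}). It is absent for a freely falling observer, and also when $\dot r_o=0$. The leading contribution of $\Lambda$ is then
\begin{equation}
\Delta\tau_\Lambda=-\frac{\Lambda D_{\rm ang}^3}{24}\,\frac{m^4}{\varepsilon^4}.
\label{Lam}
\end{equation}

\section{Discussions}

We first compare with \cite{SGB}, referring to the arXiv version for equation and table numbers. For $M=0$ in case 4, the photon follows the chord, so $h=r_p$, and Eq.~(\ref{first}) reads
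\begin{equation}
\Delta\tau\simeq\frac{xd}2\left[1+\frac\Lambda6\left(r_o^2-r_p^2\right)\right].
\label{corr}
\end{equation}
Equations (16) and (17) of \cite{SGB} have $\Lambda(r_o^2/3-r_p^2/2)$ in place of this correction. The travel times from which they start are correct, and the difference has two causes.

First, those equations give coordinate time, and conversion to the observer's clock changes $r_o^2/3$ into $r_o^2/6$. Second, they keep $r_p$ the same for both signals. At fixed $r_p$ one has $U/b^2\simeq(r_p^{-2}-r^{-2})(1+\alpha\Lambda r^2/3)$. The particle then sweeps an azimuth that differs from the photon's by $\delta\Phi=-\alpha\Lambda r_pd/6$, and it misses the observer. The miss changes the travel time by $b\,\delta\Phi=-\alpha\Lambda r_p^2d/6$, which is as large as the effect sought. Removing it changes $r_p^2/2$ into $r_p^2/6$, and Eq.~(\ref{corr}) is recovered.

The term that remains in Eq.~(\ref{corr}) comes from the factor $1/\ell$ in Eq.~(\ref{FPl}). For light, $\ell=r_o\sin\vartheta$, where $\vartheta$ is the locally measured angle between the ray and the radial direction. Its dependence on $\Lambda$ is the effect noted by Rindler and Ishak \cite{RI}, and it rescales $D_{\rm ang}$ in the same way. In coordinate time and at fixed $E$, the leading delay is $\alpha\Sigma/2b$, and $b^{-2}=y'^2+y^2\mathcal B$ decreases with $\Lambda$. This agrees with the sign reported in \cite{LLJ}. Equation (\ref{K}) shows that this dependence is entirely absorbed by the observed distance. It is a non-perturbative counterpart, for massive particles, of the finding of \cite{TBB} for light.

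There is no conflict with the cosmological use of the delay \cite{Sto,FGMV}. There $D$ is compared with the redshift of a comoving source, and $\Lambda$ enters through the recession of the source.

Table~\ref{tab} treats the three distant-source configurations of \cite{SGB}, which have $r_p\simeq r_o$. For $r_p=r_o$ one has $\ell=r_o$ exactly, so at order $x$ even $\Delta\tau$ itself is free of $\Lambda$. The sixth column is the estimate (\ref{Lam}). The last column is the bound from Eqs.~(\ref{err}) and (\ref{QB}) in SDS spacetime, with $\sigma\le\max(M/r_o^3,\Lambda/3)$. It covers the combined effect of $M$ and $\Lambda$ at all higher orders. We retain the neutrino mass used in \cite{SGB} for the comparison; a smaller mass widens the gap.

\begin{table}[h]
\caption{Delays in seconds for $m=2$ eV, $\varepsilon=10$ MeV and $\Lambda=10^{-56}\,{\rm cm}^{-2}$. The masses are $10^{11}$, $10^{12}$ and $10^{15}M_\odot$ respectively.}
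\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
System & $r_o$ & $D$ & $Dx/2$ & $\Lambda$ term of \cite{SGB} & $|\Delta\tau_\Lambda|$ & Bound on $|\Delta\tau-D(1/v-1)|$\\
\hline
Our galaxy & 10 kpc & 50 kpc & 0.10 & $1.6\times10^{-13}$ & $8\times10^{-26}$ & $2\times10^{-20}$\\
Local group & 0.52 Mpc & 10 Mpc & 21 & $8.8\times10^{-8}$ & $7\times10^{-19}$ & $8\times10^{-18}$\\
Local supercluster & 16 Mpc & 50 Mpc & 103 & $4.5\times10^{-4}$ & $8\times10^{-17}$ & $2\times10^{-16}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The proposal of \cite{SGB} to distinguish conformal gravity from normal DM does survive, and $\mathcal K$ puts it in invariant form. Write $\mathcal R=\mathcal T_{11}+\mathcal T_{22}$ for the Ricci focusing term, which equals $8\pi T_{\mu\nu}k^\mu k^\nu$ in general relativity. The focusing theorem \cite{Per} states that if $\mathcal R\ge0$, then $(\det\mathcal D_o)^{1/2}$ is concave in $z$ up to the first conjugate point. Since it starts with unit slope, $D_{\rm ang}\le D$. For any distribution of normal DM, with or without $\Lambda$, and any ray without conjugate points, we therefore have
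\begin{equation}
\mathcal K\ge1 .
\end{equation}
For the metric (\ref{MK}), on the other hand, Eqs.~(\ref{orbit}) and (\ref{xi}) give
\begin{equation}
\ddot\xi_\parallel=\frac{\ell^2}{r^4}\left(\frac{\beta r}2+\frac{3M}r\right)\xi_\parallel,\qquad
\ddot\xi_\perp=\frac{\ell^2}{r^4}\left(\frac{\beta r}2-\frac{3M}r+C-1\right)\xi_\perp .
\end{equation}
If $\beta r^2/2+(C-1)r>3M$ along the ray, both functions are strictly convex and exceed $D$ at the source. Hence
\begin{equation}
\mathcal K<1 ,
\end{equation}
without approximation. This is the timing counterpart of the defocusing of light by the linear potential found by Edery and Paranjape \cite{EP}. As in \cite{SGB}, we assume that the particle follows a geodesic of the metric (\ref{MK}).

When the focusing is weak, one iteration of the Jacobi equation gives
\begin{equation}
\mathcal K\simeq1+\frac1{2D}\int_0^Dz(D-z)\,\mathcal R\,dz .
\end{equation}
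The linearized Ricci tensor of the metric (\ref{power}) gives
\begin{equation}
\mathcal R\simeq r^{n-2}\left[n(\beta_2-\beta_1)+\frac{(2-n)(\beta_2+n\beta_1)}2\,\frac{h^2}{r^2}\right],
\end{equation}
which does not contain $M$ and vanishes in case 4. In cases 1 and 3, a distant source has $\mathcal K-1\simeq(\beta_2-\beta_1)d^n/[2(n+1)]$. This confirms the term growing with source distance in Eqs.~(18) and (19) of \cite{SGB}. In case 2 with $h=r_o$,
\begin{equation}
\mathcal K-1\simeq-\frac{\beta r_o}2\left(1-\frac{r_o}d\,{\rm arsinh}\frac d{r_o}\right).
\end{equation}
With the values of $\beta$ adopted in \cite{SGB}, this is about $-3\times10^{-8}$ for our galaxy and $-6\times10^{-6}$ for the local group. A test would require $m/\varepsilon$, the delay and $D_{\rm ang}$ to be known independently to such precision. It is thus a distinction in principle, far beyond present measurements.

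\section{Conclusion}

We have obtained the delay of a massive particle behind light without expanding in the field or in $m/\varepsilon$. In any spacetime it has the form (\ref{main}), and its departure from the special relativistic expression is bounded by Eqs.~(\ref{err}) and (\ref{kappa}). Equation (\ref{Q0}) supplies the term following the formula of \cite{FGMV,Fle}. For static spherically symmetric DE/DM models, Eq.~(\ref{all}) gives every order with the end points held fixed and the metric treated exactly.

In SDS spacetime the leading delay carries no information on $\Lambda$ beyond that contained in the angular diameter distance. The first independent effect is of order $m^4/\varepsilon^4$, and is at most of order $10^{-16}$ s for the neutrino sources considered. Modifications of gravity that change the Ricci focusing do appear at leading order. In particular, the linear potential of conformal gravity and normal DM move $\mathcal K$ to opposite sides of unity.

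\appendix
\section{}

Here we consider an observer on a fold caustic, where the series (\ref{series}) does not apply. Suppose that, up to scale, exactly one Jacobi field $J_*$ on the light ray vanishes at both ends, and that $P_1=u\cdot\nabla_\zeta J_*(1)\ne0$.

Constancy of the Wronskian shows that every Jacobi field vanishing at $S$ is orthogonal to $\nabla_\zeta J_*$ at $\zeta=1$. The range of the differential of the exponential map at $S$ is three dimensional, so it is the orthogonal complement of $\nabla_\zeta J_*(1)$. Since $P_1\neq0$, the vector $u$ is transverse to this range. By the implicit function theorem, the nearby geodesics from $S$ to the world line form a smooth family with a parameter $p$, whose variation field at $p=0$ is $J_*$. Consequently $d\tau/dp=0$ and $dP/dp=P_1$ at $p=0$.

At a fold, $\tau=c\,p^2+O(p^3)$ with $c\neq0$. The relation $dF=P\,d\tau$ still holds, and gives
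\begin{equation}
F=\tau\left[D+\tfrac23P_1p+O(p^2)\right],\qquad x=\frac{2F}{P^2}=\frac{2\tau}D\left[1-\frac{4P_1}{3D}p+O(p^2)\right].
\end{equation}
If $c<0$, the neighbouring geodesics are spacelike and no massive particle arrives along them. If $c>0$, each small $x$ corresponds to two orbits, with $p=\pm\sqrt{Dx/2c}+O(x)$. Their delays are
\begin{equation}
\Delta\tau_\pm=\frac D2\frac{m^2}{\varepsilon^2}\pm\frac23P_1\sqrt{\frac D{2c}}\;\frac{m^3}{\varepsilon^3}+O\!\left(\frac{m^4}{\varepsilon^4}\right).
\end{equation}
The leading term is unchanged, but the signal splits in two and the first correction is of order $m^3/\varepsilon^3$.

\end{document}
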